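\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Generality in Every Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how a compact spatial topology affects the local generality of
inhomogeneous universes. We prove that a solution of the Einstein constraints
on a compact region, from whose boundary the outgoing light rays diverge,
extends exactly to any closed manifold containing that region. This holds in
$N\geq 3$ space dimensions, in vacuum or with $F$ fluids and $S$ scalar
fields, and needs no smallness or genericity assumption. The matter can be
prescribed everywhere, and so can the metric to within an arbitrarily small
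uniform error. Hence all $(N+1)(N+F-2)+2S$ free functions of the local
general solution are available in every closed topology. Every non-compact
Bianchi universe of non-negative energy density, including those which
compactness forbids or forces to be isotropic, can fill an arbitrarily large
region, and almost all the volume, of a closed universe of any topology. An
example shows that the theorem fails if zero divergence of the light rays is
allowed.
\end{abstract}

\section{Introduction}

Cosmologists usually judge the generality of a family of solutions by counting
the arbitrary functions it contains. Barrow \cite{B15,B14} has set out this
count for a universe with $N$ space dimensions, $F$ non-interacting perfect
fluids and $S$ scalar fields. The general solution needs
\begin{equation}
(N+1)(N+F-2)+2S  \label{count}
\end{equation}
functions of $N$ variables. The argument is local. One function is subtracted
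for each constraint equation, and we do not ask whether the constraints can be
solved all the way round a compact space.

Homogeneous universes suggest that this omission could be serious. When their
spatial sections are made compact, Bianchi types $IV$ and $VI_{h}$ disappear,
while types $V$ and $VII_{h}$ lose all their anisotropy \cite{AS,BK,K}. Type
$VII_{h}$ drops from $4+4F$ free constants to $F$. Barrow and Kodama \cite{BK}
posed the problem of extending this analysis to inhomogeneous universes. It is
left open in \cite{B15}, where two outcomes are contemplated: inhomogeneous
anisotropies might escape the restrictions by being local, or they might be
globally constrained as the homogeneous ones are. A later review \cite{CY}
describes the inhomogeneous case as largely unknown.

In this paper we will show that the first outcome is the true one, and that
`local' can be read very generously. A region can be completed to a closed
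universe of any topology that has room for it, provided only that the light
rays leaving its boundary diverge. Small balls always have this property, so
the count (\ref{count}) is attained in every topology. Arbitrarily large
regions of the non-compact Bianchi universes have it too, so all the lost
constants are recovered.

After describing earlier work, we state the theorem in section 3 and prove it
in sections 4 and 5. Sections 6 and 7 give the counts of functions and
constants. Section 8 shows where topology still matters. We consider only
classical general relativity, and all fields are smooth unless we say
otherwise.

\section{Topology and the constraints -- some earlier results}

Witt \cite{witt} showed that every closed 3-manifold carries some vacuum
initial data. This does not tell us which local geometries it can contain.
That is a problem of gluing. The localised method of Corvino, Schoen,
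Chru\'{s}ciel and Delay \cite{cor,CS,CD} joins data which are close to one
another on their overlap, and meets obstructions when there are Killing
vectors. Chru\'{s}ciel, Isenberg and Pollack \cite{CIP} form connected sums of
generic solutions, but to reach a closed universe in this way one must start
from closed ones. Czimek \cite{czi} extends nearly flat maximal data from a
ball to $\mathbb{R}^{3}$. For arbitrary vacuum data, Chru\'{s}ciel and Cong
\cite{CC} prove that there is always an extension some distance beyond the
boundary. In cosmology, Ringstr\"{o}m \cite{ring} has constructed accelerating
universes of any closed topology, with Vlasov matter, which look to their
observers almost like the isotropic standard model.

A related line of work asks for a compact `fill-in' of given boundary data,
and allows it to contain any matter obeying the dominant energy condition.
Obstructions were found by Tsang \cite{tsang} and Raulot \cite{rau}. Ellithy,
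Kakkat and McCormick \cite{EKM} have recently proved existence under pointwise
inequalities involving the intrinsic curvature of the boundary. Gicquaud and
Gl\"{o}ckle \cite{GG} deform data of constant mean curvature obeying the strict
energy condition into vacuum data. They use the conformal method, which does
not hold any region fixed.

Our theorem differs from these results in treating large data, with or without
Killing vectors, and in producing an exact solution on a prescribed closed
manifold with prescribed matter or none.

The proof borrows several ideas. Short gravitational waves behave on average
like null dust \cite{isa,bur}, and exact solutions displaying this have been
built by Huneau and Luk \cite{HL} and, for the constraints near flat
$\mathbb{R}^{3}$, by Touati \cite{tou}. Non-linear effects were used to evade
gluing obstructions near flat space in \cite{CR,MOT}. The plan of first
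satisfying an inequality and then removing the surplus by small-scale
perturbations is that of Nash \cite{nash} and, for scalar curvature, of Lohkamp
\cite{loh}. We also use the variables of the Landau-Lifshitz superpotential
\cite{LL}, and solution operators supported in cones, as in \cite{OT,MT}.

\section{Closing up a region of the universe}

Let $M$ be a closed connected manifold of dimension $N\geq 3$, and put $n=N-1$
and $8\pi G=c=1$. Initial data consist of a Riemannian metric $g$ and a
symmetric tensor $K$, with $\tr K>0$ corresponding to expansion.

By a \textit{source} we mean a function $\rho _{T}(x,g)$ and a covector
$j_{T}(x,g)$ which depend smoothly on the point $x$ and on the value of the
metric there. For example, give each fluid a density $\rho _{i}$, a pressure
$p_{i}(\rho _{i})$ and a spatial velocity covector $u_{i}$, and give each
scalar field its values $\phi _{l},\dot{\phi}_{l}$. With a potential $V$ and a
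cosmological constant $\Lambda $, we have
\begin{eqnarray*}
\rho _{T} &=&\Lambda +\sum_{i=1}^{F}\left[ (\rho _{i}+p_{i})(1+|u_{i}|_{g}^{2})
-p_{i}\right] +\frac{1}{2}\sum_{l=1}^{S}\left( \dot{\phi}_{l}^{2}
+|d\phi _{l}|_{g}^{2}\right) +V(\phi ), \\
j_{T} &=&-\sum_{i=1}^{F}(\rho _{i}+p_{i})(1+|u_{i}|_{g}^{2})^{1/2}u_{i}
+\sum_{l=1}^{S}\dot{\phi}_{l}\,d\phi _{l}.
\end{eqnarray*}
No energy condition is imposed on the source, and it may vanish. For any pair
$(g,K)$ we define the \textit{surplus} of energy and momentum by
\begin{equation}
\mu =\tfrac{1}{2}\left( R+(\tr K)^{2}-|K|^{2}\right) -\rho _{T},\qquad
J=\dv K-d\tr K-j_{T}.  \label{sur}
\end{equation}
The constraint equations are $\mu =0$ and $J=0$.

Let $\Omega \subset M$ be a compact region with smooth non-empty boundary, not
necessarily connected, and write $U=M\setminus \Omega $. Let $H$ be the mean
curvature of $\partial \Omega $, defined as the divergence along $\partial
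\Omega $ of the unit normal pointing into $U$. Let $P$ be the trace of $K$ over
$\partial \Omega $. The outgoing light rays have expansion $\theta _{+}=H+P$
towards the future and $\theta _{-}=H-P$ towards the past.

\begin{theorem}
\label{main}Let a source be given on $M$. Let $(g,K)$ be any pair on $M$ which
satisfies the constraints on $\Omega $ and has $\theta _{+}>0$ on $\partial
\Omega $. For every $\varepsilon >0$ there is a smooth solution
$(g^{\prime },K^{\prime })$ of the constraints on the whole of $M$, with the
given source, such that $(g^{\prime },K^{\prime })=(g,K)$ on $\Omega $ and
\begin{equation}
|g^{\prime }-g|_{g}<\varepsilon ,\qquad
\tr_{g^{\prime }}K^{\prime }>\tr_{g}K-\varepsilon \qquad \text{on }M.
\label{close}
\end{equation}
\end{theorem}

Nothing is assumed about $(g,K)$ in $U$. If we are given a solution only on
$\Omega $, we can extend its metric, extrinsic curvature and matter fields in
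any smooth way and then apply the theorem. If $\tr K>0$ on $\Omega $, we can
keep the trace positive in this extension, and the resulting closed universe
expands everywhere. Reversing the signs of $K$ and $j_{T}$ gives the
corresponding result for $\theta _{-}>0$.

Let us call a pair $(g,K)$ a \textit{subsolution} if there is a constant
$\kappa <1$ such that
\begin{equation}
\mu =0,\ J=0\ \text{ on }\Omega ,\qquad
\mu >0,\ |J|\leq \kappa \mu \ \text{ on }U.  \label{sub}
\end{equation}
Theorem \ref{main} follows by applying the next two statements in turn, with a
smaller $\varepsilon $.

\begin{proposition}
\label{A}Under the hypotheses of Theorem \ref{main} there is a subsolution
$(g^{\prime },K^{\prime })$ which equals $(g,K)$ on $\Omega $ and satisfies
(\ref{close}).
\end{proposition}

\begin{proposition}
\label{B}If $(g,K)$ is a subsolution and $\varepsilon >0$, there is a smooth
solution $(g^{\prime },K^{\prime })$ of the constraints on $M$ which equals
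$(g,K)$ on $\Omega $ and has $|g^{\prime }-g|_{g}<\varepsilon $ and
$|\tr_{g^{\prime }}K^{\prime }-\tr_{g}K|<\varepsilon $.
\end{proposition}

\section{Creating a surplus of energy}

We prove Proposition \ref{A} in two steps. First we surround $\Omega $ by a
thin shell, outside which $P>|H|$. Then we make the rest of space expand very
rapidly.

\subsection{A thin shell}

Near $\partial \Omega $ write $g=ds^{2}+\gamma _{s}$, where $s$ is the signed
distance from $\partial \Omega $ and is positive in $U$. From now on $H$ and
$P$ refer to the level surfaces of $s$.

Let $m(s)$ be the maximum of $|\mu |+|J|$ between the levels $0$ and $s$. The
surplus is smooth and vanishes on $\Omega $, so $m(s)=O(s^{k})$ for every $k$.
Take a smooth $\varphi \geq 0$ with support in $(1,2)$ and unit integral, and
for small $s>0$ put
\begin{equation*}
b(s)=\frac{1}{s}\int \left( m(\sigma )+e^{-1/\sigma }\right) ^{1/2}
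\varphi (\sigma /s)\,d\sigma .
\end{equation*}
All derivatives of $b$ tend to zero as $s\rightarrow 0$, so it extends smoothly
by zero to $s\leq 0$. Since $m$ is non-decreasing, we have $b>0$ and
$m/b\leq m^{1/2}$ for $s>0$.

Fix constants $L>0$ and then $\eta \in (0,1)$ such that
\begin{equation}
nL>\max_{\partial \Omega }\theta _{-},\qquad
n\eta L<\min_{\partial \Omega }\theta _{+}.  \label{L}
\end{equation}
This is our only use of the hypothesis $\theta _{+}>0$. For a large constant
$\beta $, define $q(s)$ and $v(s)$ by
\begin{equation*}
\frac{dq}{ds}=\beta q+b,\qquad \frac{dv}{ds}=q,\qquad
q=v=0\ \text{ for }s\leq 0.
\end{equation*}
For $s>0$ the function $q$ is increasing, and at each fixed $s>0$ it tends to
infinity with $\beta $. It therefore reaches the value $L$ at a level
$s_{\beta }$ which tends to zero as $\beta \rightarrow \infty $. On
$[0,s_{\beta }]$ we have $0\leq v\leq sq\leq q\leq L$. Now set
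\begin{equation}
\tilde{g}=ds^{2}+e^{-2v}\gamma _{s},\qquad
\tilde{K}=K+(1-\eta )q\,\tilde{g}.  \label{shell}
\end{equation}

The scalar curvature is $R=R_{\gamma }-2\partial _{s}H-H^{2}-|A|^{2}$, where
$A$ is the shape operator of the level surfaces, and (\ref{shell}) replaces $A$
by $A-q\,\mathrm{Id}$. Also, adding $h\tilde{g}$ to $K$ changes $J$ by $-n\,dh$.
These are the only ways in which $dq/ds$ enters (\ref{sur}). Every other change
is a smooth function of $(x,v,q)$ which vanishes when $v=q=0$. Hence, on
$0<s\leq s_{\beta }$,
\begin{equation*}
\tilde{\mu}=n\frac{dq}{ds}+O(q+m),\qquad
\tilde{J}=-n(1-\eta )\frac{dq}{ds}\,ds+O(q+m),
\end{equation*}
with constants independent of $\beta $. On this interval
\begin{equation*}
\frac{q+m}{dq/ds}\leq \frac{1}{\beta }+m(s_{\beta })^{1/2}\rightarrow 0
\quad \text{as }\beta \rightarrow \infty .
\end{equation*}
So, for large $\beta $,
\begin{equation}
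\tilde{\mu}>0,\qquad |\tilde{J}|\leq (1-\eta /2)\tilde{\mu}\qquad
\text{on }0<s\leq s_{\beta }.  \label{layer}
\end{equation}

At the outer edge of the shell, $\tilde{H}=H-nL$ and
$\tilde{P}=e^{2v}P+n(1-\eta )L$, with $v\leq Ls_{\beta }$. Thus, uniformly as
$\beta \rightarrow \infty $,
\begin{equation*}
\tilde{P}+\tilde{H}\rightarrow \theta _{+}-n\eta L,\qquad
\tilde{P}-\tilde{H}\rightarrow n(2-\eta )L-\theta _{-}.
\end{equation*}
Both limits are positive by (\ref{L}).

Fix a large $\beta $ and put $t=s-s_{\beta }$. Choose $\delta >0$ so that
$\tilde{\mu}>|\tilde{J}|$, $\tilde{P}>|\tilde{H}|$ and $v\leq 2Ls_{\beta }$ for
$0\leq t\leq 4\delta $. In (\ref{shell}), multiply $v$ and $q$ by a cut-off
function of $s$ which falls from $1$ to $0$ between $t=3\delta $ and
$t=4\delta $. This defines a smooth pair on all of $M$. The metric has changed
by $O(s_{\beta })$ and, because $q\geq 0$, the trace of $K$ has fallen by at
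most $O(s_{\beta })$. So (\ref{close}) holds for large $\beta $.

\subsection{Rapid expansion outside the shell}

We now drop the tildes. Choose a smooth $a(t)\geq 0$, supported in
$[0,3\delta ]$ and equal to $1$ on $[\delta ,2\delta ]$. Choose a smooth
function $h\geq 0$ on $M$ whose zero set is exactly $\Omega $ together with the
collar $0\leq s\leq s_{\beta }+\delta $. For a constant $k\geq 0$, keep the
metric fixed and put
\begin{equation*}
K_{k}=K+k\,(a\,ds^{2}+h\,g).
\end{equation*}
This does not decrease $\tr K$. Since $\dv(a\,ds^{2})-da=aH\,ds$, the new
surplus is exactly
\begin{eqnarray*}
\mu _{k} &=&\mu +k(aP+nh\tr K)+k^{2}\left( nah+\tfrac{1}{2}Nnh^{2}\right) , \\
J_{k} &=&J+k(aH\,ds-n\,dh).
\end{eqnarray*}
Therefore
\begin{equation*}
\mu _{k}-|J_{k}|\geq \mu -|J|+k\left[ a(P-|H|)-nh|\tr K|-n|dh|\right]
+\tfrac{1}{2}Nnk^{2}h^{2}.
\end{equation*}
For $0\leq t\leq \delta $ the square bracket is non-negative, because $h$ and
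$dh$ vanish there. It is positive at $t=\delta $, and so remains positive up to
$t=\delta +\delta ^{\prime }$ for some $\delta ^{\prime }\in (0,\delta )$. Hence
$\mu _{k}>|J_{k}|$ on $0\leq t\leq \delta +\delta ^{\prime }$ for every $k$. On
the part of $U$ beyond this collar $h$ has a positive lower bound, and the last
term dominates when $k$ is large.

Thus $\mu _{k}>|J_{k}|$ on the compact set left when the shell $0<s<s_{\beta }$
is removed from $U$, and $|J_{k}|/\mu _{k}$ has a maximum below $1$ there.
Inside the shell nothing has changed and (\ref{layer}) applies. This gives
(\ref{sub}) and proves Proposition \ref{A}.

\section{Turning the surplus into gravitational waves}

We now prove Proposition \ref{B}. Throughout this section $(g,K)$ is a fixed
subsolution with surplus $(\mu ,J)$. Its metric is used to define norms and to
identify vectors with covectors, and $D$ is its covariant derivative.

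\subsection{A convenient form of the constraints}

Describe another pair $(g^{\prime },K^{\prime })$ by $z=(Q,\pi )$, where
\begin{equation*}
Q^{ij}=\omega ^{2}g^{\prime ij},\qquad
\pi ^{ij}=K^{\prime ij}-(\tr K^{\prime })g^{\prime ij},\qquad
\omega ^{2}=\det g^{\prime }/\det g.
\end{equation*}
Here the indices and trace of $K^{\prime }$ are taken with $g^{\prime }$. Since
$\det Q\det g=\omega ^{2n}$, every positive definite $Q$ determines a unique
$g^{\prime }$ smoothly. The subsolution itself is $z_{0}=(g^{-1},\pi _{0})$.

The second derivatives of $g^{\prime }$ occur in its scalar curvature in the
combination
\begin{equation*}
(g^{\prime ik}g^{\prime jl}-g^{\prime ij}g^{\prime kl})D_{i}D_{j}g_{kl}^{\prime },
\end{equation*}
and they occur in $-\omega ^{-2}D_{i}D_{j}Q^{ij}$ in the same combination. Also
\begin{equation}
\nabla _{j}^{\prime }\pi ^{ij}=D_{j}\pi ^{ij}+C_{jk}^{i}\pi ^{jk}
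+C_{jk}^{j}\pi ^{ik},  \label{C}
\end{equation}
where $C_{jk}^{i}=\frac{1}{2}g^{\prime il}(D_{j}g_{kl}^{\prime }
+D_{k}g_{jl}^{\prime }-D_{l}g_{jk}^{\prime })$. Let $(\mu ^{\prime },J^{\prime })$
be the surplus of $z$, and put
$\mathcal{C}(z)=(\omega ^{2}\mu ^{\prime },g^{\prime ij}J_{j}^{\prime })$. Then
\begin{equation}
\mathcal{C}(z)=\mathcal{L}z+\mathcal{N}(z),\qquad
\mathcal{L}z=\left( -\tfrac{1}{2}D_{i}D_{j}Q^{ij},\ D_{j}\pi ^{ij}\right) ,
\label{semi}
\end{equation}
with
\begin{equation*}
\mathcal{N}(z)=\mathcal{N}_{0}(x,Q)+\mathcal{B}_{Q}(DQ,\pi ).
\end{equation*}
The smooth function $\mathcal{N}_{0}$ contains the source and the curvature of
$g$. The term $\mathcal{B}_{Q}$ is a quadratic form whose coefficients, in an
orthonormal frame, are universal smooth functions of $Q$. The advantage of these
variables is that $\mathcal{L}$ is a fixed linear operator.

We need just one value of $\mathcal{B}$. Let $\nu $ be a unit covector, and let
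$e$ be a symmetric tensor with $\tr e=0$, $e^{ij}\nu _{j}=0$ and $|e|=1$. Such
an $e$ exists because $N\geq 3$. Then
\begin{equation}
\mathcal{B}_{g^{-1}}(2\nu \otimes e,-e)=-(1,\nu ).  \label{null}
\end{equation}
To check this, note that for these arguments $D\omega =0$ and
$D_{k}g_{ij}^{\prime }=-2\nu _{k}e_{ij}$. The last two terms of (\ref{C}) then
give $-\nu ^{i}$. In the scalar part, the extrinsic curvature contributes
$-\frac{1}{2}$. The contribution of $DQ$ can be read off from the metric
$dx^{2}+\exp (-2xe)_{AB}\,dx^{A}dx^{B}$ on a flat background, with $\nu =dx$.
This has $\omega =1$ and $\partial _{i}\partial _{j}Q^{ij}=0$, and the formula
for $R$ in section 4.1 gives $R=-1$. So $DQ$ also contributes $-\frac{1}{2}$.

\subsection{Corrections which leave $\Omega $ untouched}

Fix a finite exponent $r>N$. Let $L^{r}(U)$ be the space of pairs
$f=(f^{0},f^{i})$, consisting of a function and a vector field on $M$, which are
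of class $L^{r}$ and vanish on $\Omega $.

\begin{lemma}
\label{par}There are linear operators $\mathcal{S}$ and $\mathcal{R}$ such that,
for $f\in L^{r}(U)$, we have $\mathcal{LS}f=f+\mathcal{R}f$, and both
$\mathcal{S}f$ and $\mathcal{R}f$ vanish on $\Omega $. For every integer
$k\geq 0$ they are bounded between the following Sobolev spaces on $M$:
\begin{equation*}
\mathcal{S}:W^{k,r}\rightarrow W^{k+2,r}\times W^{k+1,r},\qquad
\mathcal{R}:W^{k,r}\rightarrow W^{k+1,r}.
\end{equation*}
\end{lemma}

\noindent \textit{Proof.} On $\mathbb{R}^{N}$ take a smooth function $Y$ on the
unit sphere, of unit integral and supported in $x^{N}>0$. The vector field
$x^{j}|x|^{-N}Y(x/|x|)$ has divergence equal to the delta function. Multiply it
by a cut-off which has small support and equals $1$ near the origin, and let
$B^{j}$ be convolution with the result. The $B^{j}$ are pseudodifferential
operators of order $-1$. They commute with each other and with derivatives, they
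preserve the property of being supported in $x^{N}\geq 0$, and
$\partial _{j}B^{j}$ is the identity plus a smoothing operator. Put
\begin{equation*}
\delta Q^{ij}=-2B^{i}B^{j}f^{0},\qquad
\delta \pi ^{ij}=B^{j}f^{i}+B^{i}f^{j}-B^{i}B^{j}\partial _{k}f^{k}.
\end{equation*}
These tensors are symmetric. Up to smoothing operators,
$-\frac{1}{2}\partial _{i}\partial _{j}\delta Q^{ij}=f^{0}$ and
$\partial _{j}\delta \pi ^{ij}=f^{i}$.

Cover the closure of $U$ by finitely many charts, each of which either lies in
$U$ or meets $U$ exactly where $x^{N}>0$. Split $f$ by a partition of unity,
apply these formulae in each chart, and add the results to define
$\mathcal{S}f$. The support of the cut-off is taken so small that each term
stays inside its chart. Since $D$ and $\partial $ differ by terms of lower
order, the remainder $\mathcal{R}$ is pseudodifferential of order $-1$. The
bounds are the standard ones for such operators \cite{tay}. By construction
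$\mathcal{S}f$ vanishes on $\Omega $. So does $\mathcal{R}f$, because
$\mathcal{L}$ is local. $\square $

\medskip

Let $Z$ be the Banach space of triples $X=(\delta Q,\delta \pi ,w)$ of class
$C^{1}\times C^{0}\times C^{0}$ on $M$ which vanish on $\Omega $. Here $w$ is a
field of the same type as $f$. Since $r>N$, the Rellich-Kondrachov theorem shows
that
\begin{equation*}
\mathcal{G}=(\mathcal{S},\mathcal{R}):L^{r}(U)\rightarrow Z
\end{equation*}
is a \textit{compact} operator.

\subsection{The waves}

Fix $\kappa ^{\prime }$ with $\kappa <\kappa ^{\prime }<1$. We first resolve an
energy-momentum vector into null parts.

\begin{lemma}
\label{dec}There are finitely many open sets $V_{I}\subset M$, each containing a
compact set $V_{I}^{\prime }$ and carrying a function $\psi _{I}$ without
critical points and a symmetric tensor field $e_{I}$, with the following
properties, where $\nu _{I}=d\psi _{I}/|d\psi _{I}|$.

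(i) $e_{I}$ is trace-free, of unit norm, and transverse to $\nu _{I}$.

(ii) If $I\neq I^{\prime }$ then $d\psi _{I}\pm d\psi _{I^{\prime }}\neq 0$ on
$V_{I}^{\prime }\cap V_{I^{\prime }}^{\prime }$.

(iii) There are smooth functions $W_{I}(x,\xi )$ of covectors with
$|\xi |\leq \kappa ^{\prime }$, vanishing for $x\notin V_{I}^{\prime }$, such
that $\sum_{I}W_{I}^{2}\,(1,\nu _{I})=(1,\xi )$.
\end{lemma}

\noindent \textit{Proof.} A covector $\xi _{0}$ at $x_{0}$ with $|\xi _{0}|<1$
lies in the interior of a simplex whose $N+1$ vertices are unit covectors. Take
local functions with these differentials at $x_{0}$, and local tensor fields
satisfying (i). For $(x,\xi )$ near $(x_{0},\xi _{0})$, the barycentric
coordinates of $\xi $ relative to the normalised differentials are smooth and
positive. Cover the compact set $|\xi |\leq \kappa ^{\prime }$ by finitely many
such neighbourhoods, and take functions supported in them whose squares sum to
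$1$. Multiplying these by the square roots of the barycentric coordinates gives
(iii). Finally, multiply the $\psi _{I}$ in succession by large positive
constants, so that $|d\psi _{I}|>|d\psi _{I^{\prime }}|$ on
$V_{I}^{\prime }\cap V_{I^{\prime }}^{\prime }$ when $I>I^{\prime }$. This gives
(ii) and leaves the $\nu _{I}$ unchanged. $\square $

\medskip

We will leave a small adjustable part $\zeta $ of the surplus uncancelled. Call
a smooth pair $\zeta $ with compact support in $U$ \textit{admissible} if
$(\mu _{\zeta },J_{\zeta })=(\mu ,J)-\zeta $ satisfies
\begin{equation*}
0<\mu _{\zeta }\leq 1+\max \mu ,\qquad
|J_{\zeta }|\leq \kappa ^{\prime }\mu _{\zeta }\qquad \text{on }U.
\end{equation*}
Let $\chi $ be a smooth function with compact support in $U$, with
$0\leq \chi \leq 1$ and $\chi =1$ on the support of $\zeta $. Define smooth
amplitudes
\begin{equation*}
\alpha _{I}=\chi \,(2\mu _{\zeta })^{1/2}\,W_{I}(x,J_{\zeta }/\mu _{\zeta }),
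\end{equation*}
so that
\begin{equation}
\tfrac{1}{2}\sum_{I}\alpha _{I}^{2}\,(1,\nu _{I})=\chi ^{2}(\mu ,J)-\zeta .
\label{amp}
\end{equation}
For a large frequency $\lambda $, let $z_{\lambda }=(Q_{\lambda },\pi _{\lambda })$
be given by
\begin{equation}
Q_{\lambda }=g^{-1}+\sum_{I}\frac{2\alpha _{I}\sin (\lambda \psi _{I})}
{\lambda |d\psi _{I}|}\,e_{I},\qquad
\pi _{\lambda }=\pi _{0}-\sum_{I}\alpha _{I}\cos (\lambda \psi _{I})\,e_{I}.
\label{wave}
\end{equation}

Substitute this into (\ref{semi}), holding $\chi $ and $\zeta $ fixed. In
$\mathcal{L}(z_{\lambda }-z_{0})$ the terms of order $\lambda $ vanish by
transversality. What remains is a sum of smooth multiples of
$\cos (\lambda \psi _{I})$, plus $O(\lambda ^{-1})$. In
$\mathcal{N}(z_{\lambda })$ we have $Q_{\lambda }=g^{-1}+O(\lambda ^{-1})$ and
\begin{equation}
(DQ_{\lambda },\pi _{\lambda })=(0,\pi _{0})+\sum_{I}\alpha _{I}
\cos (\lambda \psi _{I})\,(2\nu _{I}\otimes e_{I},-e_{I})+O(\lambda ^{-1}).
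\label{first}
\end{equation}
By (\ref{null}), the square of the $I$th wave contributes
$-\frac{1}{2}\alpha _{I}^{2}(1+\cos 2\lambda \psi _{I})(1,\nu _{I})$. All the
cross terms oscillate. Using $\mathcal{C}(z_{0})=(\mu ,J)$ and (\ref{amp}), we
find
\begin{equation}
\mathcal{C}(z_{\lambda })=\zeta +\mathcal{E},\qquad
\mathcal{E}=(1-\chi ^{2})(\mu ,J)+\mathcal{O}_{\lambda }.  \label{err}
\end{equation}
Here $\mathcal{O}_{\lambda }$ is smooth and supported in the support of $\chi $.
Apart from a uniform error $O(\lambda ^{-1})$, it is a finite sum of terms
$\cos (\lambda \psi )$ multiplied by smooth coefficients independent of
$\lambda $. Each phase $\psi $ is one of $\psi _{I}$, $2\psi _{I}$ or
$\psi _{I}\pm \psi _{I^{\prime }}$ with $I\neq I^{\prime }$, and has no critical
point on the support of its coefficient.

Thus $\mathcal{O}_{\lambda }$ is bounded, and one integration by parts against a
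smooth test field shows that it tends weakly to zero in $L^{r}(U)$. Since
$\mathcal{G}$ is compact,
\begin{equation}
\Vert \mathcal{GO}_{\lambda }\Vert _{Z}\rightarrow 0\quad \text{as }
\lambda \rightarrow \infty .  \label{weak}
\end{equation}
This is uniform when $\zeta $ ranges over a compact set of admissible elements of
a finite-dimensional space, with $\chi $ fixed. Indeed, the coefficients and their
derivatives are then uniformly bounded, so the argument applies along any
sequence $(\lambda _{k},\zeta _{k})$ with $\lambda _{k}\rightarrow \infty $.

\subsection{The exact solution}

It remains to remove the right-hand side of (\ref{err}). The order in which the
parameters are chosen is important.

\textit{(a) A Lipschitz bound.} We have
$\sum \alpha _{I}^{2}\leq 2(1+\max \mu )$. So by (\ref{wave}) and (\ref{first})
there is a constant $C_{1}$, independent of $\zeta $ and $\chi $, such that
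\begin{equation}
|Q_{\lambda }-g^{-1}|\leq \tfrac{1}{4},\qquad
|DQ_{\lambda }|+|\pi _{\lambda }|\leq C_{1}  \label{bd}
\end{equation}
once $\lambda $ is large enough. How large may depend on $\zeta $ and $\chi $.
For $X=(y,w)\in Z$, with $y=(\delta Q,\delta \pi )$ and
$\Vert X\Vert \leq \frac{1}{4}$, put
\begin{equation*}
\Delta (X)=w+\mathcal{N}(z_{\lambda }+y)-\mathcal{N}(z_{\lambda })\in L^{r}(U).
\end{equation*}
Then $\Delta (0)=0$. Since $\mathcal{N}$ is a smooth function of $(x,Q,DQ,\pi )$,
the bounds (\ref{bd}) give $\Delta $ a Lipschitz constant $C_{0}$ which is
independent of $\zeta $, $\chi $ and $\lambda $.

\textit{(b) A finite-dimensional space.} There is a bounded operator $\Pi $ of
finite rank on $L^{r}(U)$, whose range $E$ consists of smooth fields with compact
support in $U$, such that
\begin{equation}
\Vert \mathcal{G}(1-\Pi )\Vert \leq \frac{1}{2C_{0}}.  \label{pi}
\end{equation}
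To see this, let $\Pi _{k}$ average the components, in a fixed measurable
orthonormal frame, over the cells of a finite partition of $U$ of mesh $1/k$. The
adjoints $\Pi _{k}^{\ast }$ are the same averages on the dual Lebesgue space.
They are uniformly bounded and converge strongly to the identity. As
$\mathcal{G}^{\ast }$ is compact,
$\Vert \mathcal{G}(1-\Pi _{k})\Vert =\Vert (1-\Pi _{k}^{\ast })\mathcal{G}^{\ast }\Vert
\rightarrow 0$. Fix a large $k$, and replace the finitely many fields spanning the
range of $\Pi _{k}$ by close $L^{r}$ approximations which are smooth and compactly
supported in $U$.

All elements of $E$ are supported in one compact subset of $U$. On that subset
$\mu $ has a positive lower bound, and $\kappa <\kappa ^{\prime }$. Hence there is
a closed ball $E_{0}\subset E$ about the origin, of radius $\varrho >0$ in the
$L^{r}$ norm, all of whose elements are admissible.

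\textit{(c) The cut-off and the frequency.} Take any $\varepsilon _{1}>0$ with
$\varepsilon _{1}\leq \frac{1}{8}$ and
$2C_{0}\Vert \Pi \Vert \varepsilon _{1}\leq \varrho $. Choose $\chi $ equal to $1$
on the compact set just mentioned, and on so much of $U$ that
$\Vert \mathcal{G}[(1-\chi ^{2})(\mu ,J)]\Vert \leq \varepsilon _{1}/2$. Then use
(\ref{weak}) to choose $\lambda $ so large that, for every $\zeta \in E_{0}$, the
bounds (\ref{bd}) hold and
\begin{equation*}
\Vert \mathcal{GE}\Vert \leq \varepsilon _{1},\qquad
|Q_{\lambda }-g^{-1}|\leq \varepsilon _{1}.
\end{equation*}

\textit{(d) Two fixed points.} For each $\zeta \in E_{0}$, the map
\begin{equation*}
X\mapsto -\mathcal{G}\left[ \mathcal{E}+(1-\Pi )\Delta (X)\right]
\end{equation*}
takes the ball $\Vert X\Vert \leq 2\varepsilon _{1}$ into itself, and by
(\ref{pi}) it is a contraction with constant $\frac{1}{2}$. Its fixed point
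$X=(y,w)$ depends continuously on $\zeta $. Put
\begin{equation}
f=-\mathcal{E}-(1-\Pi )\Delta (X),  \label{f}
\end{equation}
so that $y=\mathcal{S}f$ and $w=\mathcal{R}f$. Then $\mathcal{L}y=f+w$, and
(\ref{semi}) and (\ref{err}) give
\begin{equation*}
\mathcal{C}(z_{\lambda }+y)=\zeta +\mathcal{E}+f+\Delta (X)=\zeta +\Pi \Delta (X).
\end{equation*}
The continuous map $\zeta \mapsto -\Pi \Delta (X)$ has values in $E$ of norm at
most $2C_{0}\Vert \Pi \Vert \varepsilon _{1}$, so it takes $E_{0}$ into itself. By
Brouwer's theorem it has a fixed point. For that $\zeta $,
\begin{equation*}
\mathcal{C}(z_{\lambda }+y)=0.
\end{equation*}

\textit{(e) Smoothness.} Equation (\ref{f}) holds on the whole of $M$, and
$\mathcal{E}$ and $\Pi \Delta (X)$ are smooth. Suppose that $f\in W^{k,r}(M)$, as
is true for $k=0$. By Lemma \ref{par}, $\delta Q$, $D\delta Q$, $\delta \pi $ and
$w$ all lie in $W^{k+1,r}(M)$. This space is preserved by composition with smooth
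functions because $r>N$. Hence $\Delta (X)$, and so $f$, lies in $W^{k+1,r}(M)$.
By induction $f$ and $y$ are smooth everywhere, including across
$\partial \Omega $.

The pair $(g^{\prime },K^{\prime })$ described by $z_{\lambda }+y$ is therefore a
smooth solution, and it equals $(g,K)$ on $\Omega $. Its metric differs from $g$
by $O(\varepsilon _{1})$. Its momentum $\pi $ differs from $\pi _{0}$ by a
uniformly bounded $g$-trace-free tensor plus $O(\varepsilon _{1})$. Hence
$\tr_{g^{\prime }}K^{\prime }=-g_{ij}^{\prime }\pi ^{ij}/n$ differs from
$\tr_{g}K$ by $O(\varepsilon _{1})$. As $\varepsilon _{1}$ can be as small as we
please, Proposition \ref{B} and Theorem \ref{main} are proved.

Notice that we never had to invert the linearised constraints. Any obstruction to
doing so, such as that produced by a Killing vector, is confined to the
finite-dimensional space $E$. It is removed there by adjusting the energy and
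momentum of the waves.

\section{Function counting in a closed universe}

A geodesic sphere of small radius $\ell $ has $H=n/\ell +O(\ell )$, while $P$
stays bounded. Every sufficiently small ball therefore satisfies the hypothesis
of Theorem \ref{main}, and a ball can be placed in any manifold.

\begin{corollary}
\label{germ}Let $M$ be any closed connected manifold of dimension $N\geq 3$. Every
solution of the constraints with $F\geq 0$ fluids and $S\geq 0$ scalar fields which
is defined near a point of $M$ agrees, near that point, with a solution on the
whole of $M$. The $(N+1)F+2S$ matter functions may be extended over $M$
arbitrarily.
\end{corollary}

All closed manifolds of the same dimension thus support exactly the same local
solutions. Any measure of generality computed from local solutions has the same
value for them all. This includes Einstein's `strength', which counts free Taylor
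coefficients.

We can also display the free functions. Take coordinates near the point, with a
flat reference metric in (\ref{semi}), and suppose that the equations of state and
the potential are analytic. Prescribe analytic matter functions, all components of
$Q$ except $Q^{NN}$, and the components $\pi ^{AB}$ with $A,B<N$, also analytic.
The gravitational functions number
\begin{equation*}
\tfrac{1}{2}N(N+1)-1+\tfrac{1}{2}N(N-1)=N^{2}-1.
\end{equation*}
The constraints (\ref{semi}) now express $\partial _{N}^{2}Q^{NN}$ and
$\partial _{N}\pi ^{iN}$ in Cauchy-Kovalevskaya form. They have a local solution
for any analytic values of $Q^{NN}$, $\partial _{N}Q^{NN}$ and $\pi ^{iN}$ on
$x^{N}=0$ which make $Q$ positive definite. By Corollary \ref{germ}, every one of
these solutions occurs in a smooth solution on $M$. The customary subtraction of
$N+1$ functions for the choice of space-time coordinates leaves
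\begin{equation*}
N^{2}-1+(N+1)F+2S-(N+1)=(N+1)(N+F-2)+2S.
\end{equation*}
So the count (\ref{count}) is attained in every closed topology. For $N=3$, all
$4(F+1)+2S$ functions are as freely available on a torus or a compact hyperbolic
manifold as they are on a sphere.

\section{Recovering the lost constants}

The regions allowed by Theorem \ref{main} need not be small. Consider a Bianchi
universe of any type other than $IX$, with its simply connected spatial section
$\Sigma \cong \mathbb{R}^{3}$. Its fluids may be tilted.

\begin{corollary}
\label{bianchi}Suppose that the total energy density $\rho _{T}$, including
$\Lambda $, is non-negative. Let $\Omega _{0}\subset \Sigma $ be bounded, let $M$
be any closed connected 3-manifold, and let $\varepsilon >0$. Then $M$ carries a
solution of the constraints, with the same kinds of matter, which contains an
exact copy of the Bianchi data on a region $\Omega \supset \Omega _{0}$. This copy
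occupies more than a fraction $1-\varepsilon $ of the volume of $M$. If the Bianchi
universe is expanding, the solution can be chosen to expand everywhere.
\end{corollary}

\noindent \textit{Proof.} These Bianchi types have $R\leq 0$ \cite{mil,wald}, so
the Hamiltonian constraint gives $(\tr K)^{2}\geq |K|^{2}$. Reversing time if
necessary, we have $\tr K\geq |K|$. Any surface, with unit normal $\nu $, then has
$P=\tr K-K(\nu ,\nu )\geq 0$. It is enough to find large regions with $H>0$.

We use the following result of Meeks, Mira, P\'{e}rez and Ros
\cite[Theorem 1.4 and section 2.1]{MMPR}. In a homogeneous 3-manifold
diffeomorphic to $\mathbb{R}^{3}$ there is a smooth compact isoperimetric region of
every volume, its boundary has positive constant mean curvature, and the radius of
the largest ball it contains tends to infinity with the volume. By homogeneity, one
of these regions, $\Omega $, contains $\Omega _{0}$. It has $\theta _{+}\geq H>0$.

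Since $\Omega $ is a compact subset of $\mathbb{R}^{3}$, it embeds in a coordinate
ball of $M$. Extend all the fields smoothly to $M$. Multiply the metric by a
positive function which is at most $1$, equals $1$ on $\Omega $, and is very small
outside a thin collar. This makes the volume of $U$ as small as we like. If
$\tr K>0$ on $\Omega $, choose the extension of $K$ to have positive trace. Now
apply Theorem \ref{main}. By (\ref{close}), both properties survive. $\square $

\medskip

Every member of each Bianchi family is covered, so none of its constants is lost.
Table 1 shows the effect on the four types which are most severely restricted in
the homogeneous classification.

\medskip

Table 1: \textit{Numbers of free constants with $F$ fluids. The first two columns
of counts are those of \cite{B15}, and a dash means that no such universe exists.
The last column follows from Corollary \ref{bianchi} and holds for every closed
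topology.}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Bianchi & Non-compact & Closed, homogeneous & Closed, homogeneous on a \\
type &  & everywhere & volume fraction $>1-\varepsilon $ \\ \hline
$IV$ & $3+4F$ & $-$ & $3+4F$ \\ \hline
$V$ & $1+4F$ & $F$ & $1+4F$ \\ \hline
$VI_{h}$ & $4+4F$ & $-$ & $4+4F$ \\ \hline
$VII_{h}$ & $4+4F$ & $F$ & $4+4F$ \\ \hline
\end{tabular}
\end{center}

Three further consequences follow.

(i) The rigidity of compact Bianchi universes depends on homogeneity holding
everywhere. It is lost if homogeneity may fail on an arbitrarily small fraction of
the volume.

(ii) The condition $\theta _{+}>0$ is open. Every inhomogeneous solution on
$\Omega $ which is close enough to the Bianchi data in $C^{1}\times C^{0}$ can
therefore be closed up in every topology as well.

(iii) Since $\Omega $ may be disconnected, one closed universe can contain large
regions of any finite collection of expanding Bianchi models which satisfy
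Corollary \ref{bianchi} and have the same kinds of matter.

\section{Where topology still matters}

The hypothesis $\theta _{+}>0$ cannot be weakened to $\theta _{+}\geq 0$. Take
vacuum with $\Lambda =0$, and let $\Omega =T^{2}\times \lbrack 0,1]$ be a flat slab
with $K=0$, so that $\theta _{\pm }=0$. It obviously extends to the 3-torus. Now let
$M=T^{3}\#T^{3}$, with the connected sum made away from the slab. The closure of $U$
is $W=(T^{2}\times \lbrack 0,1])\#T^{3}$, and any smooth extension would have
$H=P=0$ on both components of its boundary.

Eichmair, Galloway and Mendes \cite[Theorem 1.2]{EGM} prove, as a special case, the
following. Suppose that the connected sum of $T^{2}\times \lbrack 0,1]$ with a closed
orientable 3-manifold carries initial data obeying the dominant energy condition, with
$H=P=0$ on the boundary. Then it is diffeomorphic to $T^{2}\times \lbrack 0,1]$. Our $W$
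is not, because its fundamental group is non-abelian. So this slab occurs in no vacuum
solution on $M$ in the stated position.

In contrast, give the same slab the Kasner extrinsic curvature
\begin{equation*}
K=\tau \,\mathrm{diag}\left( \tfrac{2}{3},\tfrac{2}{3},-\tfrac{1}{3}\right) ,
\end{equation*}
with the third axis across the slab. Then $\theta _{+}=4\tau /3$, and Theorem
\ref{main} extends it to $M$ for every constant $\tau >0$, however small.

We should also be clear about what has not been proved. The curvature outside
$\Omega $ is not controlled, and our construction makes it very large. The slices need
not have constant mean curvature. We make no claim about the late-time evolution of the
region filled with waves, or about the probability of these universes in any measure.
The count (\ref{count}) describes local freedom and is not a global parametrisation.
The space of all solutions on $M$ can have conical singularities \cite{AMM} and, in
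higher dimensions, non-trivial homotopy groups \cite{GG}.

\subsection{Consequences for observers}

In vacuum, with or without $\Lambda $, our data have a unique maximal globally
hyperbolic development, and the domain of dependence of the interior of $\Omega $ is
determined by the data on $\Omega $ alone \cite{CBG,ring}. The same conclusions apply to
any matter model whose Cauchy problem has these properties. Consider an observer in a
Bianchi universe covered by Corollary \ref{bianchi}. The observer's past light cone
encloses a bounded part of an earlier homogeneous slice, and we may take $\Omega _{0}$
to be a neighbourhood of that part. Everything seen since that time is then reproduced
exactly in a closed universe of any topology we choose.

For example, a detection of the characteristic type $VII_{h}$ anisotropy in the
microwave background would exclude a compact universe which is homogeneous everywhere.
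Without that assumption of homogeneity beyond the horizon, it would exclude no closed
topology at all.

\end{document}
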